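\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\by}{{\bar y}}
\newcommand{\bz}{{\bar z}}

\title{An elementary proof of the square negative correlation property for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wojtaszczyk proved that on a generalized Orlicz ball, non-decreasing functions of the absolute values of two different coordinates are negatively correlated. His proof rests on the Brunn--Minkowski inequality and on a fourfold integral formula for the covariance. We give a short proof which needs neither: it iterates a pointwise comparison of two densities on the line. The method also yields his inequality for sections and the negative association theorem of Pilipczuk and Wojtaszczyk.
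\end{abstract}

\section{Introduction}

Let $X=(X_1,\ldots,X_n)$ be a point chosen uniformly at random from a symmetric convex body $K\subset\R^n$. One says that $K$ has the {\em square negative correlation property} if
$$\cov(X_i^2,X_j^2)\le 0\qquad\text{whenever } i\ne j.$$
The property gives $\Var|X|^2\le\sum_i\Var X_i^2$, so that the Euclidean norm is at least as concentrated, in the sense of variance of $|X|^2$, as it would be for independent coordinates. Anttila, Ball and Perissinaki \cite{ABP} used it in this way to obtain a central limit theorem for $l_p^n$ balls.

Wojtaszczyk \cite{W} established the property for all generalized Orlicz balls, and with the squares replaced by any even functions that are non-decreasing on $[0,\infty)$. He writes the covariance as an integral over $\R^4$, which reduces the problem to an inequality between the volumes of four sections of $K$. He then derives that inequality from the Brunn--Minkowski inequality, applied to an auxiliary convex body. The stronger property of negative association was proved by Pilipczuk and Wojtaszczyk \cite{PW}. A second proof \cite{W2}, valid for a wider class of measures, uses localization and the Pr\'ekopa--Leindler inequality.

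In this paper we prove the theorem of \cite{W} without any volume inequality. Regard the level $s$ in the constraint $\sum\phi_i(|x_i|)\le s$ as a budget. By comparing two densities on the line, we see that the budget left after one coordinate is drawn increases stochastically with $s$. By induction, so does the budget left for the last coordinate drawn. That coordinate is uniform on an interval which grows with its budget, so it too increases stochastically with $s$. A larger value of $|X_i|$ leaves a smaller budget for the other coordinates, and the theorem follows.

The closest earlier work is that of Bednorz, Martynek and Meller \cite{BMM} on Sudakov minoration. Their Lemma 5.1 states that both a single coordinate and the budget it leaves increase stochastically with $s$. The second assertion is our Theorem \ref{step}, and we reprove it by essentially their argument. For the first assertion they use Pr\'ekopa's theorem, that is, the same log-concavity of volumes as in \cite{W}. Our contribution is the observation that {\em iterating the easy second assertion proves the first}, and the log-concavity as well. This removes the one substantial theorem used in both arguments. Deducing negative dependence from monotonicity of conditional laws is a classical idea; see Lehmann \cite{L}, and Joag-Dev and Proschan \cite{JP}, who start from Efron's theorem \cite{E}.

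The paper is arranged as follows. Section \ref{gener} contains the comparison of densities and the induction. In Section \ref{orlic} we read off the main theorem, and then recover the inequality for sections, although it is no longer needed. Section \ref{conse}, which plays no part in these proofs, derives negative association. None of our proofs relies on a cited result.

\paragraph{Notation}

We write $\R_+=[0,\infty)$, and $|A|$ for the Lebesgue measure of a set $A$. A {\em Young function} is a convex function $\phi:\R_+\to\R_+$ with $\phi(0)=0$ which is not identically zero. Such a function is continuous and non-decreasing, and it takes every positive value exactly once. Young functions $\phi_1,\ldots,\phi_n$ are fixed throughout. They define the {\em generalized Orlicz ball}
$$K=\Big\{x\in\R^n:\ \sum_{i=1}^n\phi_i(|x_i|)\le1\Big\}.$$
We assume nothing about the volume of $K$ or its isotropy. For $1\le k\le n$ and $s\in\R$ put
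$$B_k(s)=\Big\{x\in\R_+^k:\ \sum_{i=1}^k\phi_i(x_i)\le s\Big\},\qquad V_k(s)=|B_k(s)|,$$
and let $V_0=\1_{[0,\infty)}$. Each $V_k$ is finite and non-decreasing, positive for $s>0$ and zero for $s<0$. Finally, for $y\ge0$ let $\ell_i(y)=\max\{x\ge0:\phi_i(x)\le y\}$. The function $\ell_i$ is non-decreasing, and it is concave because $\phi_i$ is convex.

\section{The general inequality}\label{gener}

Let $1\le k\le n$ and $0<s\le1$, and let $X$ be uniform on $B_k(s)$. The budget left by the $k$th coordinate is
$$R_k(s)=s-\phi_k(X_k),$$
which lies in $(0,s]$ almost surely. By Fubini's theorem, $X_k$ has density $V_{k-1}(s-\phi_k(x))/V_k(s)$ on $\R_+$, and
\begin{equation}\label{cond}
\text{given $X_k$, the vector $(X_1,\ldots,X_{k-1})$ is uniform on $B_{k-1}(R_k(s))$.}
\end{equation}

\begin{thm}\label{step}
If $\psi:(0,1]\to\R$ is bounded and non-decreasing, then so is $s\mapsto\E\psi(R_k(s))$.
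\end{thm}

\begin{cor}\label{mean}
Let $g:\R_+\to\R$ be non-decreasing. For each $1\le k\le n$ the mean value $\psi_k(s)$ of $g(x_1)$ over $B_k(s)$ is a bounded non-decreasing function of $s\in(0,1]$.
\end{cor}

\begin{proof}
This is clear for $\psi_1(s)=\int_0^1g(u\ell_1(s))\,du$. For $k\ge2$, (\ref{cond}) gives $\psi_k(s)=\E\psi_{k-1}(R_k(s))$, so the claim follows from Theorem \ref{step} by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
The image of Lebesgue measure on $\R_+$ under $\phi_k$ has the concave distribution function $\ell_k$. On $(0,\infty)$ it therefore has a non-increasing density $w$, the right derivative of $\ell_k$. Hence on the interval $(0,s)$ the variable $R_k(s)$ has density
$$p_s(r)=\frac{V_{k-1}(r)\,w(s-r)}{V_k(s)}.$$
Let $s<t\le1$. Since $w$ is non-increasing and $V_k$ is non-decreasing, $p_s\ge p_t$ on $(0,s)$. Thus
\begin{align*}
\psi(s)-\E\psi(R_k(s))&=\int_0^s\big(\psi(s)-\psi(r)\big)\,p_s(r)\,dr\\
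&\ge\int_0^s\big(\psi(s)-\psi(r)\big)\,p_t(r)\,dr\ \ge\ \psi(s)-\E\psi(R_k(t)).
\end{align*}
In the equality, a possible atom of $R_k(s)$ at $s$ contributes nothing. The last step holds because $\psi(s)-\psi(R_k(t))\le0$ whenever $R_k(t)\ge s$.
\end{proof}

\section{Generalized Orlicz balls}\label{orlic}

We can now prove the main theorem, which is Corollary 3.2 of \cite{W}.

\begin{thm}\label{main}
Let $X$ be uniform on a generalized Orlicz ball $K\subset\R^n$, and let $f,g:\R\to\R$ be even and non-decreasing on $[0,\infty)$. Then for $i\ne j$
$$\cov\big(f(X_i),g(X_j)\big)\le0.$$
In particular, $K$ has the square negative correlation property.
\end{thm}

\begin{proof}
Relabel the coordinates so that $i=n$ and $j=1$. Passing to absolute values, we may take $X$ uniform on $B_n(1)$. By (\ref{cond}), $\E(g(X_1)\mid X_n)=h(X_n)$, where $h(x)=\psi_{n-1}(1-\phi_n(x))$. By Corollary \ref{mean}, $h$ is non-increasing. So if $X_n'$ is an independent copy of $X_n$, then
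\begin{align*}
\cov\big(f(X_n),g(X_1)\big)&=\cov\big(f(X_n),h(X_n)\big)\\
&=\tfrac12\,\E\Big[\big(f(X_n)-f(X_n')\big)\big(h(X_n)-h(X_n')\big)\Big]\le0.\qedhere
\end{align*}
\end{proof}

The last line is Chebyshev's inequality: a non-decreasing and a non-increasing function of one real random variable have non-positive covariance.

The same induction, started from a different function, gives Theorem 3.1 of \cite{W}. Let $m(y,z)$ be the $(n-2)$-dimensional volume of the section of $K$ on which two chosen coordinates equal $y$ and $z$.

\begin{thm}\label{cross}
If $y>\by>0$ and $z>\bz>0$, then $m(y,\bz)\,m(\by,z)\ge m(y,z)\,m(\by,\bz)$.
\end{thm}

\begin{proof}
Let the chosen coordinates be the last two, and put
$$s=1-\phi_{n-1}(y)-\phi_n(\bz),\quad t=1-\phi_{n-1}(\by)-\phi_n(\bz),\quad c=\phi_n(z)-\phi_n(\bz).$$
Then $s\le t\le1$ and $c\ge0$, and the claim reads
$$V_{n-2}(s)\,V_{n-2}(t-c)\ge V_{n-2}(s-c)\,V_{n-2}(t).$$
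This is trivial if $c=0$ or $s<c$, so assume $s>0$. It suffices to show that $\rho_k(r)=V_k(r-c)/V_k(r)\in[0,1]$ is non-decreasing on $(0,1]$ for every $k$. For $k=0$ it is the indicator of $\{r\ge c\}$. For $k\ge1$,
$$\rho_k(r)=\frac1{V_k(r)}\int_0^\infty V_{k-1}\big(r-\phi_k(x)-c\big)\,dx=\E\rho_{k-1}(R_k(r)),$$
and we conclude by Theorem \ref{step} and induction.
\end{proof}

\section{The consequences}\label{conse}

The concentration and central limit results in Section 4 of \cite{W} are deduced there from Theorem \ref{main} with $f(t)=g(t)=t^2$, and we do not repeat those deductions. We show instead that the method also gives the theorem of \cite{PW}, for the finite-valued Young functions considered here. Call a function on $\R_+^k$ {\em increasing} if it is bounded, Borel and non-decreasing in each variable.

\begin{thm}\label{na}
Let $X$ be uniform on a generalized Orlicz ball, let $1\le k<n$, and let $F$ and $G$ be increasing functions on $\R_+^k$ and $\R_+^{n-k}$. Then
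$$\cov\big(F(|X_1|,\ldots,|X_k|),\,G(|X_{k+1}|,\ldots,|X_n|)\big)\le0.$$
Since the labelling of the coordinates is arbitrary, the variables $|X_1|,\ldots,|X_n|$ are negatively associated.
\end{thm}

We need Corollary \ref{mean} for functions of several variables. The statement and the use of quantiles come from Proposition 5.2 of \cite{BMM}; here Corollary \ref{mean} replaces Pr\'ekopa's theorem.

\begin{lemma}\label{multi}
If $F$ is increasing on $\R_+^k$, then its mean value $M_F(s)$ over $B_k(s)$ is non-decreasing in $s\in(0,1]$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being contained in Corollary \ref{mean}. Let $M(x,r)$ be the mean of $F(\cdot,x)$ over $B_{k-1}(r)$. It is non-decreasing in $x$, and by the inductive hypothesis also in $r$. For $X$ uniform on $B_k(s)$, let $q_s$ be the quantile function of $X_k$. It is continuous on $(0,1)$, since the density of $X_k$ is positive on $[0,\ell_k(s))$ and vanishes beyond $\ell_k(s)$. By (\ref{cond}),
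$$M_F(s)=\int_0^1M\big(q_s(p),\ s-\phi_k(q_s(p))\big)\,dp.$$
The two arguments of $M$ are the $p$-quantile of $X_k$ and the $(1-p)$-quantile of $R_k(s)$. The distribution functions of these variables are non-increasing in $s$, by Corollary \ref{mean} (with the coordinates relabelled) and Theorem \ref{step} respectively. Hence both quantiles are non-decreasing in $s$, and so is the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{na}]
We may take $X=(Y,Z)\in\R_+^k\times\R_+^{n-k}$ uniform on $B_n(1)$ and assume $G\ge0$. Put $S=\sum_{i\le k}\phi_i(X_i)$ and $T=\sum_{i>k}\phi_i(X_i)$. Almost surely $S+T<1$, as the boundary of a convex set is null. Given $Z$, the vector $Y$ is uniform on $B_k(1-T)$.

Fix $a>0$ and let $\pi(r)=\min\{1,V_k(a)/V_k(r)\}$, a non-increasing function. Then $\P(S\le a\mid Z)=\pi(1-T)$, and by Lemma \ref{multi}
$$\E\big(F(Y)\1_{\{S\le a\}}\mid Z\big)=\pi(1-T)\,M_F(\min\{a,1-T\})\le\pi(1-T)\,M_F(1-T).$$
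Taking expectations and using Chebyshev's inequality, we get
$$\E\big(F(Y)\1_{\{S\le a\}}\big)\le\E\pi(1-T)\cdot\E M_F(1-T)=\P(S\le a)\,\E F(Y).$$
By monotone limits, $\cov(F(Y),\1_A)\le0$ for every event $A$ of the form $\{S\le a\}$ or $\{S<a\}$ with $a\ge0$.

Lemma \ref{multi}, applied to the last $n-k$ coordinates, shows that $\E(G(Z)\mid Y)=h(S)$ with $h\ge0$ bounded and non-increasing. Each event $\{h(S)>\lambda\}$ has one of the two forms above, so
$$\cov\big(F(Y),G(Z)\big)=\cov\big(F(Y),h(S)\big)=\int_0^\infty\cov\big(F(Y),\1_{\{h(S)>\lambda\}}\big)\,d\lambda\le0.\qedhere$$
\end{proof}

\end{document}
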